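\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{challenge}[theorem]{Challenge}
\newtheorem{invariant}{Invariant}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\congest}{\textsc{Congest}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\mavg}{m_{avg}}
\newcommand{\mis}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Flip}{\textsc{Flip}}
\newcommand{\Find}{\textsc{Find}}
\newcommand{\Repair}{\textsc{Repair}}
\newcommand{\Regroup}{\textsc{Regroup}}

\begin{document}
\sloppy
\title{A Cube-Root Upper Bound and a Polynomial Lower Bound\\ on the Message Complexity of Distributed Dynamic MIS}
\author{Claude}
\date{Autonomous unpublished manuscript}
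\maketitle

\begin{abstract}
How much must the processors of a changing network communicate in order to maintain a maximal independent set (MIS)? In the local wakeup \congest{} model, the best known deterministic bound in terms of the number of edges $m$ is due to Antaki, Liu and Solomon [ITCS'22]: $O(m^{2/3}\log^2 n)$ amortized messages in $O(\log^2 n)$ amortized rounds. It mirrors the best deterministic update time in the centralized setting.

We give a deterministic algorithm that uses $O(\min\{m^{1/3},\sqrt n\}\log^2 n)$ amortized messages and $O(1)$ amortized rounds. Here $m$ is the average number of edges, and the algorithm needs no knowledge of $m$, no timestamps and no connectivity. Its message complexity is polynomially smaller than the update time of every known centralized algorithm against an adaptive adversary, and than the conditional lower bound for combinatorial ones.

We also show that the dependence on $m$ cannot be made polylogarithmic. Every deterministic algorithm that uses polynomially many rounds needs $\Omega(m^{1/29}/\log m)$ amortized messages. This bound is unconditional, allows unlimited local computation and memory, and extends to zero-error randomized algorithms against an adaptive adversary.
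\end{abstract}

\section{Introduction}\label{sec:intro}

When a link of a network appears or fails, a solution that the processors computed earlier may become invalid. A \emph{dynamic distributed} algorithm repairs the solution, and it is judged by the number of rounds and the number of messages that it spends per update. We work in the \emph{local wakeup} \congest{} model \cite{CHK16,AOSS18,ALS22}. Messages have $O(\log n)$ bits, an edge update wakes only its two endpoints, and any other vertex takes part only if a message reaches it.

The usual way to obtain a good message bound in this model is to distribute a centralized dynamic algorithm. Accordingly, Antaki, Liu and Solomon \cite{ALS22} proposed the best centralized update time as the benchmark for the message complexity. They met it, up to logarithmic factors, for several symmetry-breaking problems, the main one being maximal independent set (MIS). However, messages and time are different resources. A processor that has learned part of the graph can search that part again and again without communicating. This raises two questions. Can the message complexity of MIS be far below its update time? If so, can it be polylogarithmic? We answer yes to the first question and no to the second.

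\paragraph{Related Work for MIS.}
Censor-Hillel, Haramaty and Karnin \cite{CHK16} gave a randomized distributed algorithm with $O(1)$ expected rounds against an oblivious adversary. Assadi, Onak, Schieber and Solomon \cite{AOSS18} gave a deterministic one with $O(1)$ amortized rounds and $O(\min\{\Delta,m^{3/4}\})$ amortized messages, where $\Delta$ bounds the degrees. Their $m^{3/4}$ bound requires the vertices to have estimates of $m$. The algorithm of \cite{ALS22} does without such estimates, and uses $O(m^{2/3}\log^2 n)$ amortized messages and $O(\log^2 n)$ amortized rounds. In that bound $m$ is the maximum number of edges, or the average number if updates carry global timestamps. We know of no later improvement, and of no polynomial lower bound on the amortized message complexity.

In the centralized setting, the best deterministic update time is $O(\min\{\Delta,m^{2/3}\})$, by Gupta and Khan \cite{GK21}; see also \cite{DZ18}. Against an oblivious adversary, randomization gives $\tO(\min\{m^{1/3},\sqrt n\})$ \cite{AOSS19} and even polylogarithmic time \cite{BDHSS19,CZ19}. Against an adaptive adversary, Chen, Fan and Zhang \cite{CFZ26} recently obtained $\tO(m^{5/8})$ with randomization. Bernstein et al.\ \cite{BBFKS26} showed that, under the combinatorial Boolean matrix multiplication hypothesis, combinatorial algorithms need $n^{1-o(1)}$ time against such an adversary. In terms of edges this is $m^{1/2-o(1)}$. Their bound concerns computation, so it does not restrict the number of messages.

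\subsection{Our Contributions}

\paragraph{Upper bound.}
Write $\Lambda(m)=\min\{(m+1)^{1/3},\sqrt n\}$. For a sequence of $T$ updates, let $m_t$ be the number of edges after update $t$, and let $\mavg=\frac1T\sum_t m_t$.

\begin{theorem}\label{thm:upper}
There is a deterministic algorithm in the local wakeup \congest{} model that maintains an MIS of an initially empty $n$-vertex network, and handles any $T$ edge insertions and deletions with $O(T)$ rounds and $O(\log^2 n\cdot\sum_{t\le T}\Lambda(m_t))$ messages. In particular, its amortized round complexity is $O(1)$ and its amortized message complexity is
\[
O\big(\min\{\mavg^{1/3},\sqrt n\}\cdot\log^2 n\big).
\]
\end{theorem}

Compared with \cite{ALS22}, the exponent of $m$ is halved, the round complexity is optimal, and timestamps are not used. On dense graphs the best previous bound was the $O(\Delta)=O(n)$ of \cite{AOSS18}, and this exponent is halved as well. The MIS is explicit: after each update, every vertex knows whether it belongs to it.

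\paragraph{Lower bound.}
Once the centralized barriers are seen not to apply, the natural hope is a polylogarithmic bound. Our second result rules it out.

\begin{theorem}\label{thm:lower}
Consider any deterministic algorithm that maintains an MIS in the local wakeup \congest{} model with amortized round complexity $n^{O(1)}$. For every large $n$ there is a sequence of at most $4n$ updates, starting from the empty $n$-vertex network and never having more than $n$ edges, on which it sends $\Omega(n^{1+1/29}/\log n)$ messages. Its amortized message complexity is therefore $\Omega(n^{1/29}/\log n)$, and $\Omega(m^{1/29}/\log m)$ in terms of the maximum number of edges.
\end{theorem}

The theorem holds even if the vertices know $n$ and updates carry timestamps. It also holds in expectation, against an adaptive adversary, for randomized algorithms that are always correct and always obey the round bound. The round bound limits what the timing of a message can convey; a similar hypothesis appears in static message lower bounds \cite{DPPPR24}.

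Together, the theorems show that the message complexity is polynomial, with an exponent of $m$ between $1/29$ and $1/3$. We do not determine this exponent.

\subsection{Paper Organization}
Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:prelims} fixes the model. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:mis} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. These two sections are independent.

\section{Proof Overview and Technical Challenges}\label{sec:overview}

We start from the simplest rule, due to \cite{AOSS18}: when two MIS vertices become adjacent, remove one and greedily add its undominated neighbors. This makes $O(1)$ amortized changes to the MIS. Its cost comes from telling all neighbors about each change.

To avoid that cost, a vertex $u$ hands its adjacency list to a nearby \emph{keeper}, which then tracks whether $u$ is dominated. A vertex that changes state sends one message to each keeper of its neighbors, however many of them that keeper serves. Clustering of this kind is familiar from the sparse covers of Awerbuch and Peleg \cite{AP90}. With $\lambda\approx m^{1/3}$, we aim for keepers that serve vertices of total degree $\Omega(\lambda^2)$, since there can be only $O(\lambda)$ of those. We call them \emph{homes}.

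\begin{challenge}
A deletion may cut a home off from the vertices it serves, and their lists must then be copied again.
\end{challenge}

We connect a home to its vertices by many short \emph{lanes}. Each lane is responsible for $O(\lambda)$ list entries, and each edge lies on $O(1)$ lanes. Short lists are first packed into \emph{bundles} of size about $\lambda$, and $\lambda$ bundles form a home. A list of length $d\gg\lambda$ needs $d/\lambda$ lanes to a single home, and these may not exist. Here we use a degree threshold, as in \cite{GK21,ALS22}, though only to route messages. Vertices of degree at most $\lambda$ can afford to report directly, so they are dropped from long lists. Only $O(\lambda^2)$ vertices remain, so long lists overlap heavily, and their common entries supply the lanes. Lists are moved only in batches of $\Theta(\lambda\log n)$, which makes the amortized number of rounds constant.

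\begin{challenge}
The right value of $\lambda$ is unknown, and it changes over time.
\end{challenge}

Each vertex has its own value of $\lambda$. In the spirit of the local restarts of \cite{ALS22}, the value doubles only when local evidence shows that it is too small. A vertex cannot detect that distant edges have disappeared. Instead, its value returns to $1$ after it has been used a number of times proportional to its degree.

\begin{challenge}
A lower bound must handle an algorithm that chooses its own MIS and remembers everything it has heard.
\end{challenge}

We build many dense random \emph{modules}, and repeatedly connect a small random group of them. A meeting is much cheaper than building its participants, and the population is so large that the members of a group know little about each other. During a meeting, the algorithm can either make many changes to the MIS or let one vertex dominate much of a module. In the second case it must verify that two sparse sets are disjoint, one known inside the module and one outside. The separation of preprocessing from later disjointness queries recalls P\u{a}tra\c{s}cu's multiphase problem \cite{Pat10}. Viewing an MIS as a clique of the complement, and destroying the cliques that the algorithm reveals, is an idea also used in \cite{BBFKS26}.

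\section{Preliminaries}\label{sec:prelims}

The network has $n$ vertices with distinct $O(\log n)$-bit IDs, and initially no edges. We write $N(v)$ for the current neighbors of $v$, whose IDs $v$ knows, and $\deg(v)=|N(v)|$. An update inserts or deletes one edge and wakes both endpoints in the same round. A deleted edge cannot be used. In each synchronous round, an awake vertex may send an $O(\log n)$-bit message to each of any subset of its neighbors. A sleeping vertex does nothing, and in particular keeps its output, until it receives a message or an incident update. The next update arrives once all vertices are asleep again. Local computation and memory are not charged.

The maintained set is $\mis$, and initially it contains every vertex. The \emph{bit} of a vertex says whether it is in $\mis$. A vertex is \emph{undominated} if neither it nor any neighbor is in $\mis$. Our algorithm uses a common integer $K=\Theta(\log n)$ with $K\ge2$, such as the message length.

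Logarithms are binary. For entropy $H$ and mutual information $I$ we use the chain rule, data processing, and the following standard facts (see \cite{CT06}).
\begin{enumerate}[(F1)]
\item A random list of $e$ entries of $b$ bits each has entropy $O(b(\E[e]+1))$.
\item If $X_1,X_2,\dots$ are independent, then $\sum_i I(X_i;B)\le H(B)$.
\item If $X$ has law $\pi$ and $B$ determines a set $\mathcal E(B)$ that always contains $X$, then $I(X;B)\ge\E[\log(1/\pi(\mathcal E(B)))]$.
\end{enumerate}
The last fact holds because a law supported on $\mathcal E$ has divergence at least $\log(1/\pi(\mathcal E))$ from $\pi$.

\section{Maximal Independent Set}\label{sec:mis}

\subsection{Algorithm Overview}

We build a distributed data structure with two \emph{operations}, each run by a single vertex $v$. The operation $\Flip(v)$ changes the bit of $v$. The operation $\Find(v)$ returns an undominated neighbor of $v$, if there is one. In addition, a vertex can test whether it is itself undominated with $O(1)$ rounds and messages, without modifying the structure. A procedure \Repair, which takes a fixed constant number of rounds, adapts the structure to an edge update.

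\begin{algo}[Handling an update of the edge $(a,b)$]\label{alg:main}\leavevmode
\begin{enumerate}
\item Run \Repair.
\item After a deletion, $a$ and $b$ test whether they are undominated. One that is calls \Flip.
\item After an insertion with $a,b\in\mis$, the endpoint $v$ of smaller ID calls $\Flip(v)$. Then, as long as $\Find(v)$ returns a vertex $u$, it asks $u$ to call $\Flip(u)$ and waits for $u$ to finish.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:ops}
Algorithm~\ref{alg:main} maintains an MIS and never runs two operations at once. Any $j$ consecutive updates that start from a graph with $m$ edges cause $O(j+m)$ operations.
\end{lemma}
\begin{proof}
After a deletion, only an endpoint can be undominated, and only if the other endpoint is in $\mis$. So at most one endpoint proceeds. In Step~3, all undominated vertices are neighbors of $v$, and they are added one at a time until none is left. Each update removes at most one vertex from $\mis$, and at most $m$ vertices are outside $\mis$ at the start. Hence there are at most $2j+m$ calls to \Flip, and each call to \Find{} follows a different one of them.
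\end{proof}

\subsection{Scales and the High-Degree/Low-Degree Partition}\label{sec:scales}

\paragraph{Degree estimates.}
Each vertex $v$ holds a power of two $D(v)$, initially $1$. It \emph{refreshes} as soon as the number of incident updates since its last refresh (or since the start) exceeds $D(v)/2$. It then sets $D(v)$ to the largest power of two that is at most $\max\{1,\deg(v)\}$. Thus
\begin{equation}\label{eq:deg}
\deg(v)\le 3D(v),\qquad\text{and}\qquad \deg(v)\ge D(v)/2\ \text{ unless $v$ is isolated.}
\end{equation}
An isolated vertex has $D(v)=1$, and it refreshes at its next incident update.

\paragraph{Scales and lives.}
Each vertex $u$ also holds a power of two $\lambda(u)$, its \emph{scale}, initially $1$. A \emph{promotion} doubles the scale. We say that $u$ is \emph{touched by} $p$ when the edge $(u,p)$ is updated, when $p$ is a neighbor that refreshes, or when $p$ sends it a \emph{token} (Section~\ref{sec:operations}).

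The vertex $u$ \emph{resets} its scale to $1$ whenever it refreshes, and whenever it has been touched at least $D(u)$ times since its last reset. A \emph{life} of $u$ lasts from one reset to the next, or to the end of the update sequence. During a life, $D(u)$ is fixed and the scale only grows.

\paragraph{Rows and records.}
A vertex $u$ of scale $\lambda$ is \emph{low-degree} if $D(u)\le\lambda$, and \emph{high-degree} otherwise. Its \emph{row} $R(u)$, \emph{weight} $w(u)$ and \emph{class} $d$ are defined as follows.
\begin{itemize}
\item If $u$ is low-degree, then $R(u)=N(u)$ and $w(u)=d=D(u)$.
\item If $u$ is high-degree, then $R(u)=\{v\in N(u):D(v)>\lambda\}$ and $w(u)=\lambda+|R(u)|$. The class $d$ is the largest power of two that is at most $\max\{\lambda,|R(u)|/2\}$.
\end{itemize}
The following facts are immediate from these definitions and \eqref{eq:deg}.

\begin{observation}\label{obs:class}
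If $u$ has scale $\lambda$ and class $d$, then $|R(u)|\le4d$, $d\le w(u)\le5d$ and $w(u)\le4D(u)$. If $u$ is high-degree, then $d\ge\lambda$ and $\deg(u)\ge\lambda$. If $d>\lambda$, then $u$ is high-degree and $|R(u)|\ge2d$. Apart from resets and promotions, $R(u)$ and $w(u)$ change only through touches, and by at most one per touch.
\end{observation}

The \emph{record} of $u$ consists of its ID, its row, the bits of the vertices in its row, and a \emph{flag}. The flag says whether $\mis$ contains $u$ or a neighbor of $u$ outside $R(u)$. The record fits in $O(d)$ messages and determines whether $u$ is undominated.

\subsection{Keepers}\label{sec:keepers}

Every record is stored by exactly one \emph{keeper}. All vertices kept by a keeper have the same scale $\lambda$, which we also call the scale of the keeper. There are four kinds of keepers. In the list below, the class of a vertex means its class when it was placed.

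\begin{itemize}
\item A \textbf{loose vertex} stores its own record. Initially all vertices are loose.
\item A \textbf{bundle} consists of $\lambda/d$ vertices of one class $d\le\lambda$. Their records are stored at a common neighbor, the \emph{hub}.
\item A \textbf{narrow home} is created from $\lambda$ bundles, and stores their records at a vertex $h$, its \emph{host}. Each of these bundles has a \emph{lane}, which is a two-edge walk from its hub through one of its vertices to $h$. The bundles continue to exist but are no longer keepers. The class of a narrow home is $\lambda$.
\item A \textbf{wide home} of class $d>\lambda$ is created by a vertex $h$ of class $d$, its \emph{host}. It stores at $h$ the records of $h$ and of some \emph{guests} of class $d$. It starts with $d$ \emph{free lanes}. These are edges $(p,h)$ for distinct vertices $p\in R(h)$, called \emph{ports}. A new guest $u$ is assigned $d/\lambda$ free lanes whose ports lie in $R(u)$, and each of them becomes a path $u,p,h$. The home is \emph{open} until it has admitted at least $\lambda/2$ guests in total. It then \emph{closes} and discards its free lanes.
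\end{itemize}

Thus a home of class $d$ starts with $d$ lanes. Lanes may later be \emph{lost} during \Repair; discarded lanes do not count as lost. Each vertex remembers the bundles and lanes that pass through it, and its neighbors on them. The \emph{name} of a keeper consists of the ID of the storing vertex, a local index, the kind, the scale and, for a home, the class. It has $O(\log n)$ bits.

We say that $v$ \emph{sees} a keeper if the keeper stores the record of some $u$ with $v\in R(u)$. The following holds between the procedures below.

\begin{invariant}\label{inv}\leavevmode
\begin{enumerate}[(a)]
\item All records are correct. Each vertex $u$ knows the estimates and scales of its neighbors, and the bits of its neighbors outside $R(u)$. The name of its keeper is known to $u$ and to all of $R(u)$.
\item All edges of bundles and lanes are present. Every guest and every bundle in a home has a lane. Every port $p$ of a home of scale $\lambda$ has $D(p)>\lambda$.
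\item A home of class $d$ has lost fewer than $d/4$ lanes.
\item For each scale and class, a vertex is the port of at most one free lane.
\end{enumerate}
\end{invariant}

\begin{observation}\label{obs:routes}
Every vertex reaches its record in at most three hops along its bundle and lanes. Each edge is used by $O(1)$ bundles and lanes.
\end{observation}
\begin{proof}
The first claim follows from (b). For the second, every edge of a bundle or of its lane is incident to a vertex of that bundle. Every edge of a lane of a wide home joins the port to the guest or to the host, and the ports of a home are distinct. Finally, a vertex has only one keeper, so it is in at most one bundle and is the guest or host of at most one wide home.
\end{proof}

In particular, a vertex can test whether it is undominated by asking its keeper. The next lemma is the evidence on which promotions rest.

\begin{lemma}\label{lem:count}
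Suppose that the graph has $m$ edges, and that among the homes of scale $\lambda$ and class $d$, at least $\lambda$ are open or at least $\lambda$ are not open. Then $\lambda\le3\Lambda(m)$.
\end{lemma}
\begin{proof}
An open home has assigned fewer than $d/2$ lanes and lost fewer than $d/4$. So it has more than $d/4\ge\lambda/2$ free lanes. By (b), (d) and \eqref{eq:deg}, $\lambda$ open homes give at least $\lambda^2/2$ distinct vertices of degree at least $\lambda$.

A closed wide home has assigned at least $d/2$ lanes. More than $d/4$ of them survive, so it has more than $\lambda/4$ guests. A narrow home has more than $3\lambda/4$ bundles. Each guest and each bundle has total degree at least $\lambda/2$, and they are pairwise disjoint.

In both cases $n\ge\lambda^2/4$ and $2m\ge\lambda^3/8$.
\end{proof}

\subsection{The Repair Procedure}\label{sec:repair}

\Repair{} is started by an edge update, by a token, or by a set of simultaneous promotions.

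\begin{algo}[\Repair]\leavevmode
\begin{enumerate}
\item The endpoints of an inserted edge exchange their estimates, scales and bits. A vertex that refreshes sends its new estimate and its bit to all neighbors.
\item Each vertex that resets or is promoted \emph{departs}: it adopts its new scale and sends it to all neighbors.
\item Each bundle that contains a touched or departing vertex is destroyed, and its lane, if any, is lost. A lane of a wide home of scale $\lambda$ is lost if one of its edges was deleted, if its port $p$ now has $D(p)\le\lambda$, or if its guest departs.
\item A home of class $d$ is dissolved if it has lost at least $d/4$ lanes in total, or if it is wide and its host departs. Its remaining bundles and lanes are discarded.
\item The following vertices become loose: departing vertices, vertices of destroyed bundles, guests with no lane left, and vertices kept by dissolved homes. Each of them announces this and its class to its row, and collects the bits of its row. A departing vertex collects the bits of all its neighbors.
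\item Every other touched vertex sends the changes in its record to its keeper, and the name of its keeper to any new vertex of its row.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:repair}
\Repair{} restores Invariant~\ref{inv} in a fixed constant number of rounds, and touches each vertex at most twice.
\end{lemma}
\begin{proof}
Only the two endpoints of an update can refresh, which gives the bound on touches. Each step is allotted a fixed number of rounds, and messages carry the round number. Since the initiators start together, all participants stay in step, even if the initiators cannot communicate.

A bundle together with its lane is a connected subgraph of diameter at most three, and so is a lane of a wide home. If such a subgraph is destroyed or lost in Step~3, one of its vertices knows the cause and floods the news through it. If it contained the deleted edge, both endpoints do so, and both pieces are informed. Hosts and guests then know exactly which lanes remain. In Step~4 a host announces the dissolution along the remaining lanes and bundles. Step~6 sends $O(1)$ changes per vertex, and only for vertices outside bundles. By Observation~\ref{obs:routes}, each step puts $O(1)$ messages on any edge.

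Steps 1, 2, 5 and 6 restore (a), Steps 3 and 5 restore (b), and Step~4 restores (c). No free lane is created, so (d) is preserved.
\end{proof}

\subsection{Regrouping and the Two Operations}\label{sec:operations}

Before an operation, $v$ reduces the number of keepers that it sees.

\begin{algo}[$\Regroup(v)$]
First $v$ asks each loose vertex that it sees for its class. Then it applies the following rules, one at a time and for any $\lambda$ and $d$, until none applies. Each application selects exactly $K\lambda$ keepers of scale $\lambda$ that $v$ sees.
\begin{description}
\item[Rule 1: $K\lambda$ loose vertices of one class $d\le\lambda$.] They send their records to $v$, which becomes the hub of $Kd$ new bundles.
\item[Rule 2: $K\lambda$ bundles.] Each bundle gets a lane through one of its vertices that is adjacent to $v$, and sends its records along it. The vertex $v$ becomes the host of $K$ new narrow homes.
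\item[Rule 3: $K\lambda$ loose vertices of one class $d>\lambda$.] The vertices $u$ are treated in turn as follows, where only homes of scale $\lambda$ and class $d$ are considered.
\begin{enumerate}[(i)]
\item If at least $d$ vertices of $R(u)$ are not ports of free lanes, then $u$ creates a wide home with $d$ of them as ports.
\item Otherwise, if some home has $d/\lambda$ free lanes with ports in $R(u)$, then $u$ becomes its guest. The home closes if it has now admitted at least $\lambda/2$ guests.
\item Otherwise, $u$ is marked.
\end{enumerate}
At the end, the marked vertices are promoted together and \Repair{} is run.
\item[Rule 4: $K\lambda$ homes of one class $d$.] From each home, $v$ picks one of its own neighbors that the home keeps. These vertices are promoted together and \Repair{} is run.
\end{description}
Whenever the keeper of a vertex changes, the vertex learns the new name and sends it to its row.
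\end{algo}

The \emph{load} of an application of Rule 1, 2 or 3 is the sum of the classes of the vertices that it handles. It equals $K\lambda d$ for Rules 1 and 3, and $K\lambda^2$ for Rule~2.

\begin{lemma}\label{lem:rules}
The rules preserve Invariant~\ref{inv}. An application of Rule 1, 2 or 3 at scale $\lambda$ with load $\sigma$ takes $O(\sigma/(K\lambda))$ rounds. It uses $O(\sigma)$ messages, not counting \Repair{} and the discarding of free lanes.
\end{lemma}
\begin{proof}
In Rule~1, each selected vertex sends $O(d)$ messages over its own edge to $v$. In Rule~2, each bundle sends $O(\lambda)$ messages over its own lane, because its rows have not changed since it was formed. These transfers run in parallel by Observation~\ref{obs:routes}.

In Rule~3, the sequential process is simulated at $v$. Each selected $u$ asks each $p\in R(u)$ whether it is the port of a free lane of this scale and class. If so, $p$ asks the host, once, how many guests have been admitted, and returns this number with the name of the home. Then $u$ forwards its row and the $O(d)$ answers to $v$. This is all the information that the process uses. So $v$ computes the outcome and sends each $u$ its part in $O(d)$ messages. New hosts then inform their ports, guests claim their lanes and send their records along one of them, and homes that close discard their free lanes. All of this takes $O(d)$ rounds, and $O(d)$ messages per selected vertex apart from the discarding.

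Announcing new names takes $O(1)$ rounds and $O(\sigma)$ messages, and restores (a). The new bundles and homes satisfy (b) and (c), and the test in case (i) preserves (d).
\end{proof}

\begin{lemma}\label{lem:promotion}
A vertex that is promoted when the graph has $m$ edges gets scale at most $6\Lambda(m)$. Moreover, \Regroup{} terminates.
\end{lemma}
\begin{proof}
In Rule~4 there are at least $2\lambda$ homes of the same scale and class, so Lemma~\ref{lem:count} applies. In case (iii) of Rule~3, we have $|R(u)|\ge2d$, so more than $d$ vertices of $R(u)$ are ports of free lanes. Each home accounts for fewer than $d/\lambda$ of them. Hence more than $\lambda$ homes are open at this point of the sequential process, and Lemma~\ref{lem:count} applies again.

No vertex is touched during \Regroup, so none resets and there are finitely many promotions. An application without promotions decreases the number of loose vertices, or keeps that number and decreases the number of bundles outside homes.
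\end{proof}

In particular, there are $O(K)$ possible scales and $O(K)$ possible classes. We can now give the operations. Call a neighbor $u$ of $v$ \emph{direct} if $v\notin R(u)$.

\begin{algo}[$\Flip(v)$ and $\Find(v)$]\leavevmode
\begin{enumerate}
\item Run $\Regroup(v)$.
\item Contact each keeper that $v$ sees, through one neighbor that it keeps. Also contact every direct neighbor.
\begin{itemize}
\item In \Flip, $v$ changes its bit and sends its ID and new bit. Each keeper updates all records whose rows contain $v$. The direct neighbors, and $v$ itself, send their new flags to their keepers.
\item In \Find, each keeper returns an undominated vertex $u$ with $v\in R(u)$, if it keeps one. Each direct neighbor tests whether it is undominated and reports to $v$.
\end{itemize}
\item Unless $v$ is isolated, send a token to one neighbor of largest scale, and run \Repair.
\end{enumerate}
\end{algo}

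\begin{lemma}\label{lem:contact}
Both operations are correct and preserve Invariant~\ref{inv}. If the token goes to a vertex of scale $\lambda^*$, then $v$ sees $O(K^2\lambda^*)$ keepers after Step~1, and Step~2 takes $O(1)$ rounds and $O(K^2\lambda^*)$ messages.
\end{lemma}
\begin{proof}
Every neighbor of $v$ is direct or has a keeper that $v$ sees, which gives correctness. When no rule applies, $v$ sees $O(K)\cdot K\lambda$ keepers of each scale $\lambda\le\lambda^*$, and these bounds sum to $O(K^2\lambda^*)$. If $v$ has a direct neighbor $u$, then $D(v)\le\lambda(u)\le\lambda^*$, so $\deg(v)\le3\lambda^*$. Each contact costs $O(1)$ messages.

A direct neighbor is high-degree, so it shares its bundle or lanes with no other kept vertex. Thus every bundle and lane carries $O(1)$ messages, and Observation~\ref{obs:routes} bounds the rounds.
\end{proof}

\subsection{Analysis in Terms of Lives}

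Fix a sequence of $T$ updates. For a life $\ell$, let $D_\ell$ be its degree estimate and $\lambda_\ell$ the largest scale that it reaches. Put
\[
X_\lambda=\sum_{\ell:\ \lambda_\ell\ge\lambda}D_\ell .
\]
We attribute a touch or departure to the life and scale that the vertex had when that run of \Repair{} began. Touches before the first life of a vertex occur only at its first incident update. They cost $O(1)$ and we ignore them.

By Lemma~\ref{lem:repair}, a life has at most $D_\ell+1$ touches. It also enters and departs from each scale at most once. Hence the number of touches at scale $\lambda$ is $O(X_\lambda)$. So is the sum of $D(u)$ over all entries to, and departures from, scale $\lambda$.

\begin{lemma}\label{lem:load}
At scale $\lambda$, the number of lost lanes is $O(X_\lambda)$. The sum of $w(u)$ over all occasions on which a vertex $u$ becomes loose with scale $\lambda$ is $O(\lambda X_\lambda)$. The total load of Rules 1--3 at scale $\lambda$ is also $O(\lambda X_\lambda)$.
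\end{lemma}
\begin{proof}
Each touch or departure destroys at most one bundle. A lane of a wide home is lost only when its port touches its guest or host, or when its guest departs. A touch of $u$ by $p$ accounts for at most one such lane. A departure of $u$ accounts for $O(D(u))$ lanes, by Observation~\ref{obs:class}. So $O(X_\lambda)$ bundles are destroyed and $O(X_\lambda)$ lanes are lost.

A vertex that enters scale $\lambda$ has weight at most $4D(u)$, and these weights sum to $O(X_\lambda)$. Any other vertex that becomes loose has weight at most $5d$ plus the number of its touches since it was placed, where $d$ was its class then. The touches sum to $O(X_\lambda)$. We bound the sum of the classes according to the cause.
\begin{itemize}
\item A destroyed bundle contributes $\lambda$.
\item A guest with no lane left contributes $d$, which is $\lambda$ for each lane it has lost.
\item A dissolved home of class $d$ contributes at most $2\lambda d$. It has lost at least $d/4$ lanes, or else its host $h$ departs and $d\le4D(h)$.
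\end{itemize}
Each of the three totals is $O(\lambda X_\lambda)$.

When Rule 1 or 3 selects a loose vertex, the vertex is placed or promoted, so it stops being loose at this scale. Its class is at most its weight when it became loose plus the number of its touches since. This bounds the load of Rules 1 and 3. Rule~2 handles each bundle at most once, so its load is at most that of Rule~1.
\end{proof}

\begin{lemma}\label{lem:total}
The algorithm uses $O(T+\sum_\ell D_\ell)$ rounds and $O(T+K^2\sum_\ell D_\ell\lambda_\ell)$ messages.
\end{lemma}
\begin{proof}
There are $O(T)$ operations by Lemma~\ref{lem:ops}. Outside the rules, each update and each operation takes $O(1)$ rounds. By Lemmas~\ref{lem:rules} and~\ref{lem:load}, Rules 1--3 take $O(\sum_\lambda X_\lambda/K)$ rounds. This is $O(\sum_\ell D_\ell)$, as there are $O(K)$ scales. An application of Rule~4 takes $O(1)$ rounds and makes at least $K$ promotions, while a life has $O(K)$ promotions. So Rule~4 takes $O(1)$ rounds per life.

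We turn to messages. Charge the discarding of a free lane to the creation of its home. Then Rules 1--3 use $O(\lambda X_\lambda)$ messages at scale $\lambda$. Rule~4 and \Repair{} use $O(1)$ messages per update, touch and lost lane, $O(D(u))$ per entry of a vertex $u$ to a scale, and $O(w(u))$ per vertex $u$ that becomes loose. By Lemma~\ref{lem:load} this is $O(T+\sum_\lambda\lambda X_\lambda)$ in total.

Charge Step~2 of an operation to its token, which is a touch. By Lemma~\ref{lem:contact}, the charges at scale $\lambda$ sum to $O(K^2\lambda X_\lambda)$. A loose vertex that is asked for its class at the start of \Regroup{} is either selected by a rule or contacted in Step~2, so these questions are covered too. Finally, $\sum_\lambda\lambda X_\lambda\le2\sum_\ell D_\ell\lambda_\ell$.
\end{proof}

\subsection{From Lives to the Average Number of Edges}

For the analysis only, divide the updates into \emph{epochs}. An epoch that starts with $m$ edges consists of $\lfloor m/2\rfloor+1$ updates, except that the last one may be shorter. Throughout such an epoch, $\Lambda(m_t)=\Theta(\Lambda(m))$.

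\begin{lemma}\label{lem:epoch}
In an epoch that starts with $m$ edges, the lives that begin or have a promotion satisfy $\sum D_\ell=O(m+1)$.
\end{lemma}
\begin{proof}
Call a life \emph{old} if it is in progress when the epoch starts and its vertex is not isolated then. By \eqref{eq:deg}, old lives have $\sum D_\ell\le4m$. An isolated vertex refreshes as soon as it gets an edge, so every life in the statement is old or begins in the epoch.

At the first refresh of $v$ in the epoch, $\deg(v)$ is at most its initial degree plus the number of its updates in the epoch. A later refresh follows $j>D/2$ incident updates since the previous one, where $D$ is the previous estimate, so $\deg(v)<2D+j<5j$. Hence the sum of $\max\{1,\deg(v)\}$ over all refreshes in the epoch is $O(m+1)$. This bounds $\sum D_\ell$ over the lives begun by refreshes, and also the number of touches caused by refreshes. By Lemma~\ref{lem:ops} there are $O(m+1)$ tokens. So the epoch has $O(m+1)$ touches.

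Any other life that begins in the epoch has the same estimate $D$ as the life before it. That earlier life is old, or else it received at least $D$ touches within the epoch. So these lives contribute $O(m+1)$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Correctness follows from Lemmas~\ref{lem:ops}, \ref{lem:repair} and~\ref{lem:contact}. Assign each life to the epoch in which it reaches its largest scale. If that epoch starts with $m$ edges, then $\lambda_\ell=O(\Lambda(m))$ by Lemma~\ref{lem:promotion}. By Lemma~\ref{lem:epoch}, the epoch contributes $O(m+1)$ to $\sum D_\ell$ and $O((m+1)\Lambda(m))$ to $\sum D_\ell\lambda_\ell$.

A complete epoch has $\Theta(m+1)$ updates. The first epoch is complete, and $m+1$ at most doubles from one epoch to the next. So an incomplete last epoch can be charged to the one before it. Therefore
\[
\sum_\ell D_\ell=O(T)\qquad\text{and}\qquad\sum_\ell D_\ell\lambda_\ell=O\Big(\sum_{t\le T}\Lambda(m_t)\Big),
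\]
and Lemma~\ref{lem:total} gives the stated totals. Since $\Lambda$ is concave, $\sum_t\Lambda(m_t)\le T\Lambda(\mavg)$. The amortized bound follows, as $\mavg\ge1/2$.
\end{proof}

\section{A Polynomial Lower Bound}\label{sec:lower}

Fix a deterministic algorithm as in Theorem~\ref{thm:lower}. An awake vertex may know $n$, the index of the current update, and the round number within it. We call the last two the \emph{time}. On sequences of at most $4n$ updates, the round bound implies that a time has $O(\log n)$ bits.

\subsection{The Update Sequence}

Let $k$ be the largest even integer with $k^{29}\le n$. We use the following parameters.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$M=k^{11}$ & modules & $Q=k^{16}$ & meetings\\
$s=k^9$ & vertices per module & $P=s/4$ & phases per meeting\\
$g=k^3$ & modules per meeting & $L=k^4$ & moves per phase, at most\\
$y=k^2$ & columns drawn per phase & $\rho=y/s$ & edge probability
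\end{tabular}
\end{center}

For each $i\in[M]$, independently draw a graph $F_i$ on $[s]$ that contains each pair independently with probability $\rho$. \emph{Module} $i$ has vertices $u_{i,1},\dots,u_{i,s}$, and we say that $u_{i,c}$ lies in \emph{column} $c$. The sequence begins by inserting in each module the \emph{complement} of $F_i$.

To \emph{ban} a vertex is to attach $k$ previously unused vertices to it as leaves. It stays banned until these edges are deleted. A banned vertex may belong to $\mis$, but it is expensive to remove from $\mis$.

The adversary now holds $Q$ meetings, each with its own pool of unused vertices. For a meeting it draws a uniformly random ordered \emph{group} of $g$ distinct modules. For each column $c$ it takes $k$ unused vertices, the \emph{guards} of $c$, and joins each of them to $u_{i,c}$ for every module $i$ of the group. It then runs $P$ phases. At the end of the meeting it deletes all edges of guards and leaves.

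\begin{algo}[One phase of the adversary]\leavevmode
\begin{enumerate}
\item Draw a uniformly random set $Y$ of $y$ columns, and ban all their guards.
\item Make the first applicable move below, repeatedly, until neither applies or $L$ moves have been made.
\begin{enumerate}
\item If two banned vertices are in $\mis$, insert the edge between them and then delete it.
\item If a module of the group has two vertices in $\mis$, insert the edge between them. This edge is a \emph{patch}.
\end{enumerate}
The phase is \emph{clean} if fewer than $L$ moves were made. If the phase is clean and a module of the group now has an unbanned vertex in $\mis$, that vertex is the module's \emph{witness}.
\item Ban the witnesses for the rest of the meeting. Delete the patches and the edges inserted in Step~1.
\end{enumerate}
\end{algo}

Ties are broken by IDs, and all random draws are independent. The choices made during a meeting depend only on the group, the sets $Y$ and the outputs of the algorithm.

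Building the modules takes at most $k^{29}/2$ updates. A meeting takes at most $2skg+2P(yk^2+L+gk)=3.5k^{13}$. So there are at most $T:=4k^{29}$ updates. The number of vertices used is at most $Ms+Q(sk+2Pk^4)\le k^{29}$, and the number of edges never exceeds $k^{29}/2+O(k^{13})\le k^{29}$. Let $\mu$ be the expected total number of messages. Our goal is to prove that $\mu=\Omega(k^{30}/\log k)$.

\subsection{Analysis of a Phase}

After Step~2 of a clean phase, each module of the group has at most one vertex in $\mis$. Also, at most one banned vertex is in $\mis$. If there is one, whether a guard or a module vertex, we call its column \emph{exceptional}.

\begin{observation}\label{obs:dom}
Consider the end of Step~2 of a clean phase, and a module $i$ of the group. If $c\in Y$ is not exceptional and $u_{i,c}$ is not banned, then module $i$ has a vertex $u_{i,r}$ in $\mis$. If moreover $c\ne r$ and no patch joins $u_{i,r}$ to $u_{i,c}$, then $\{r,c\}\notin F_i$.
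\end{observation}
\begin{proof}
The only neighbors of $u_{i,c}$ outside its module are the guards of $c$, and none of them is in $\mis$. By maximality, $u_{i,c}$ is equal or adjacent to a vertex of $\mis$ in its module, and there is at most one such vertex.
\end{proof}

\begin{lemma}\label{lem:phase}
With probability $1-o(1)$, every clean phase has at least $g-1$ witnesses, and every other phase costs $\Omega(k^5/\log k)$ messages.
\end{lemma}
\begin{proof}
Let $t=\lfloor L/(40\log k)\rfloor$. We first show that three properties hold with probability $1-o(1)$.
\begin{enumerate}[(i)]
\item \emph{In every phase, each module of the group has at least two unbanned vertices in the columns of $Y$.} At most $P=s/4$ vertices of the module are banned when $Y$ is drawn. So a given phase and module fail with probability at most $y4^{1-y}$, and there are only $k^{O(1)}$ such pairs.
\item \emph{No $F_i$ has a clique of size five.} The failure probability is at most $Ms^5\rho^{10}=k^{-14}$.
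\item \emph{In every meeting, any $t$ columns span fewer than $L/2$ edges in total in the graphs $F_i$ of the group.} For a fixed group and fixed columns, this number is binomial with mean at most $g\rho t^2=t^2/L\le L/1600$. It reaches $L/2$ with probability at most $(2e/1600)^{L/2}\le2^{-L/2}$. There are $Q$ meetings and at most $s^t\le2^{L/4}$ sets of columns.
\end{enumerate}
Assume these properties. In a clean phase, (i) and Observation~\ref{obs:dom} show that every module of the group has a vertex in $\mis$. At most one of these vertices is banned, so there are at least $g-1$ witnesses.

Now consider a phase with $L$ moves. In a move of type (a), a banned vertex leaves $\mis$, so its $k$ leaves must join $\mis$. They are not endpoints of the update, so each receives a message. If at least $L/2$ moves have this type, the phase costs at least $kL/2$ messages.

Otherwise there are more than $L/2$ patches. They are distinct edges of the graphs $F_i$, so by (iii) their endpoints occupy more than $t$ columns. Each of these columns has a module vertex in $\mis$ at some moment of Step~2, and none of its guards is in $\mis$ then. By (ii), at most $4g$ columns have a vertex of the group in $\mis$ when Step~2 begins. In every other column outside $Y$, maximality puts all $k$ guards in $\mis$ at that time. So at least $k(t-y-4g)=\Omega(k^5/\log k)$ unbanned guards change their output during Step~2. None is an endpoint of an update in that step, so each receives a message.
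\end{proof}

\subsection{The Cost of Witnesses}

Fix a meeting and a position in its group; we call such a pair a \emph{slot}. Let $S$ be the group and $i$ the module in that position. The \emph{outside} consists of the other modules of the group, the meeting's pool of vertices, and the adversary. Let $\tau$ be the states of all vertices of those other modules when the meeting starts.

The \emph{log} $\Pi_j$ of phase $j$ lists the following events, with their times and the IDs involved:
\begin{itemize}
\item the messages that enter or leave module $i$;
\item the updates incident to its vertices;
\item the net changes in its outputs after each update.
\end{itemize}
The log also has a header. The header states when each step of the phase ends, whether the phase is clean, and which column, if any, is exceptional. The log $\Pi_0$ lists the same events for the insertion of the guards, together with the time and the outputs of module $i$ at the start of the meeting. Let $Y_j$ be the set drawn in phase $j$, and put
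\[
B_j=(S,\tau,\Pi_0,Y_1,\Pi_1,\dots,Y_{j-1},\Pi_{j-1}).
\]
Then $B_j$ determines the state of the outside at the start of phase $j$, and $Y_j$ is independent of $(F_i,B_j)$.

\begin{lemma}\label{lem:slot}
Let $W$ be the number of witnesses of module $i$ in this meeting. Then
\[
y\,\E[W]\le 11\sum_{j=0}^{P}H(\Pi_j)+10\,I(F_i;\tau\mid S).
\]
\end{lemma}
\begin{proof}
Call a set $Y'$ of $y$ columns \emph{consistent} in phase $j$ if it passes the following test. Start the outside in the state given by $B_j$, let it draw $Y'$, and feed it the messages and outputs of module $i$ that are listed in $\Pi_j$. It must produce exactly the remaining entries of $\Pi_j$, including the header. Let $Z_j$ be the union of all consistent sets. Then $Z_j$ is a function of $(B_j,\Pi_j)$, and $Y_j\subseteq Z_j$.

We use the rectangle property of deterministic protocols (see \cite{KN97}). Keep the actual execution up to phase $j$, and replace $Y_j$ by a consistent set $Y'$. By induction over updates and rounds, module $i$ receives the same inputs as before and so acts as before, while the outside acts as in the test. Hence this execution also has log $\Pi_j$.

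\emph{Phases with $|Z_j|\le s/2$.} At most a $2^{-y}$ fraction of all $y$-sets lie in such a set $Z_j$. Applying (F3) conditionally on $B_j$ gives
\begin{equation}\label{eq:small}
y\Pr[\,|Z_j|\le s/2\,]\le I(Y_j;\Pi_j\mid B_j)\le H(\Pi_j).
\end{equation}

\emph{Phases with $|Z_j|>s/2$.} Let $W'$ count the phases of this kind in which module $i$ has a witness. Consider one, with witness $u_{i,r}$. For every consistent $Y'$, the modified phase is clean and has the same exceptional column. In module $i$ it has the same witness, patches and banned vertices. The algorithm is correct on that execution too, so Observation~\ref{obs:dom} applies to it. It follows that $\{r,c\}\notin F_i$ for every $c\in Z_j$ other than $r$, the exceptional column, at most $s/4$ columns of banned vertices, and at most $L$ columns patched to $r$. This leaves at least $s/5$ pairs, all determined by $(B_j,\Pi_j)$.

The witnesses of a module in one meeting are distinct, because each is banned afterwards. So a pair is obtained at most twice, and $B_{P+1}$ determines at least $W's/10$ pairs that are absent from $F_i$. For a fixed set of that many pairs, this has prior probability at most $(1-\rho)^{W's/10}\le2^{-W'y/10}$. Applying (F3) conditionally on $S$, and then the chain rule, gives
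\begin{equation}\label{eq:large}
\frac{y}{10}\E[W']\le I(F_i;B_{P+1}\mid S)\le I(F_i;\tau\mid S)+\sum_{j=0}^PH(\Pi_j),
\end{equation}
where we used $I(F_i;Y_j\mid B_j)=0$. Since $W\le W'+|\{j:|Z_j|\le s/2\}|$, the lemma follows from \eqref{eq:small} and \eqref{eq:large}.
\end{proof}

It remains to bound what the members of a group learned about each other in earlier meetings.

\begin{lemma}\label{lem:strangers}
For every slot, $I(F_i;\tau\mid S)=O\big(gM^{-2}(\mu+T)\log k\big)$.
\end{lemma}
\begin{proof}
For a module $a$, let $V_a$ list all messages received by its vertices and all updates incident to them before this meeting, with times and IDs. This list determines the states of those vertices. By (F1),
\[
\sum_{a\in[M]}H(V_a)=O((\mu+T)\log k).
\]
The group $S$ is independent of all the graphs $F_a$ and lists $V_a$. Fix the set $A$ of the other $g-1$ members, and let $V_A=(V_a)_{a\in A}$. Then $i$ is uniform outside $A$, and $\tau$ is a function of $V_A$. By (F2),
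\[
\frac1{M-g+1}\sum_{b\notin A}I(F_b;V_A)\le\frac{2}{M}H(V_A)\le\frac2M\sum_{a\in A}H(V_a).
\]
Each module belongs to $A$ with probability at most $g/M$, so averaging over $A$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We sum Lemma~\ref{lem:slot} over all $Qg$ slots. Each message and each update appears in at most two logs. Each change of output requires a message or an incident update. The headers and the initial outputs add $O(QgP)=O(T)$ entries. By (F1), the entropies of all logs therefore sum to $O((\mu+T)\log k)$. Since $Qg\cdot gM^{-2}=1$, Lemma~\ref{lem:strangers} gives the same bound for the information terms. So the total number $W_{all}$ of witnesses satisfies
\begin{equation}\label{eq:final}
k^2\,\E[W_{all}]=O((\mu+T)\log k).
\end{equation}

There are $QP=k^{25}/4$ phases. By Lemma~\ref{lem:phase}, one of the following events has probability at least $1/3$.
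\begin{itemize}
\item At least half of the phases cost $\Omega(k^5/\log k)$ messages each. Then $\mu=\Omega(k^{30}/\log k)$.
\item At least half of the phases have $g-1$ or more witnesses each. Then $\E[W_{all}]=\Omega(k^{28})$. Since $T=4k^{29}$, \eqref{eq:final} again gives $\mu=\Omega(k^{30}/\log k)$.
\end{itemize}
Some outcome of the adversary's random choices costs at least $\mu$ messages. It is a sequence of at most $T\le4n$ updates, and $k=\Theta(n^{1/29})$. This proves the theorem.
\end{proof}

The adversary is the same for every algorithm, and it reads only the outputs. For a randomized algorithm that is always correct and always obeys the round bound, the bound on $\mu$ holds for each fixing of its random bits. It therefore holds in expectation, as claimed after Theorem~\ref{thm:lower}.

\begin{thebibliography}{BDHSS19}

\bibitem[ALS22]{ALS22}
S.~Antaki, Q.~C. Liu, and S.~Solomon.
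Near-optimal distributed implementations of dynamic algorithms for symmetry breaking problems.
In \emph{ITCS}, pages 7:1--7:25, 2022. arXiv:2010.16177.

\bibitem[AOSS18]{AOSS18}
S.~Assadi, K.~Onak, B.~Schieber, and S.~Solomon.
Fully dynamic maximal independent set with sublinear update time.
In \emph{STOC}, 2018.

\bibitem[AOSS19]{AOSS19}
S.~Assadi, K.~Onak, B.~Schieber, and S.~Solomon.
Fully dynamic maximal independent set with sublinear in $n$ update time.
In \emph{SODA}, 2019.

\bibitem[AP90]{AP90}
B.~Awerbuch and D.~Peleg.
Sparse partitions.
In \emph{FOCS}, 1990.

\bibitem[BBFKS26]{BBFKS26}
A.~Bernstein, S.~Bhattacharya, N.~Fischer, P.~Kiss, and T.~Saranurak.
Separations between oblivious and adaptive adversaries for natural dynamic graph problems.
In \emph{SODA}, 2026. arXiv:2510.20341.

\bibitem[BDHSS19]{BDHSS19}
S.~Behnezhad, M.~Derakhshan, M.~Hajiaghayi, C.~Stein, and M.~Sudan.
Fully dynamic maximal independent set with polylogarithmic update time.
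In \emph{FOCS}, 2019.

\bibitem[CFZ26]{CFZ26}
H.~Chen, S.~Fan, and T.~Zhang.
Faster dynamic maximal independent set against adaptive adversaries.
arXiv:2611.05932, 2026.

\bibitem[CHK16]{CHK16}
K.~Censor-Hillel, E.~Haramaty, and Z.~Karnin.
Optimal dynamic distributed MIS.
In \emph{PODC}, 2016.

\bibitem[CT06]{CT06}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem[CZ19]{CZ19}
S.~Chechik and T.~Zhang.
Fully dynamic maximal independent set in expected poly-log update time.
In \emph{FOCS}, 2019.

\bibitem[DPPPR24]{DPPPR24}
F.~Dufoulon, S.~Pai, G.~Pandurangan, S.~V. Pemmaraju, and P.~Robinson.
The message complexity of distributed graph optimization.
In \emph{ITCS}, 2024. arXiv:2311.14811.

\bibitem[DZ18]{DZ18}
Y.~Du and H.~Zhang.
Improved algorithms for fully dynamic maximal independent set.
arXiv:1804.08908, 2018.

\bibitem[GK21]{GK21}
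M.~Gupta and S.~Khan.
Simple dynamic algorithms for maximal independent set, maximum flow and maximum matching.
In \emph{SOSA}, 2021. arXiv:1804.01823.

\bibitem[KN97]{KN97}
E.~Kushilevitz and N.~Nisan.
\emph{Communication Complexity}. Cambridge University Press, 1997.

\bibitem[P\u{a}t10]{Pat10}
M.~P\u{a}tra\c{s}cu.
Towards polynomial lower bounds for dynamic problems.
In \emph{STOC}, 2010.

\end{thebibliography}
\end{document}
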